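\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=3.3cm]{geometry}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\FO}{\mathcal{O}}
\newcommand{\FM}{\mathcal{M}}
\newcommand{\FZ}{\mathcal{Z}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}
\DeclareMathOperator{\kvar}{KVar}
\DeclareMathOperator{\kexp}{KExpVar}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ad}{Ad}

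\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Motivic and $p$-adic Duistermaat--Heckman Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We prove the Duistermaat--Heckman theorem for motivic and $p$-adic volumes asked for by Wyss. Compactness is replaced by the requirement that the symplectic variety be the complement of a Poisson divisor in a projective Poisson variety. Under this condition the $p$-adic Fourier transform along the moment map of a split torus is given exactly by the fixed points, for almost all residue characteristics. Under a slightly stronger condition, which holds for all conical symplectic resolutions and all closed coadjoint orbits, the formula is true in the unlocalized Grothendieck ring with exponentials, and also for non-abelian groups.

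We deduce a fixed point formula for the class of a generic symplectic reduction by any reductive group. For torus actions on conical symplectic resolutions we show that the push-forward measure is a sum of hypertoric measures attached to fixed points. Finally we prove a fibration theorem for additive and group-valued moment maps on affine varieties.

\medskip
\textbf{Keywords:} Duistermaat--Heckman Theorem, Moment Maps, Motivic Fourier Transform, $p$-adic Integration, Poisson Varieties.

\section*{Introduction}

When a torus acts on a compact symplectic manifold with moment map $\mu$, the theorem of Duistermaat and Heckman \cite{DH82} expresses the Fourier transform of the push-forward of the Liouville measure as a sum over the fixed points. Over a finite field the corresponding Fourier transform is the basis of Hausel's method \cite{Ha06} for computing Betti numbers of holomorphic symplectic quotients. Wyss \cite{Wy17} carried this method over to the Grothendieck ring of varieties and to local fields. He observed that for linear actions, hypertoric varieties and certain coadjoint orbits the outcome looks like a localization formula. He asked for a general theorem behind these computations, and left even its formulation open \cite[Introduction and Section 1.1]{Wy17}. The sequels we know of, such as \cite{HWW18,Ve23}, treat further orbits and linear actions. In this paper we formulate such a theorem and prove it.

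The difficulty is to find a substitute for compactness. On a proper variety a moment map is locally constant, and on an open one the formula can be destroyed by deleting a fibre of $\mu$. Our substitute is a \emph{completion} of $X$: an equivariant projective compactification $\ol X$, possibly singular, to which the Poisson bracket extends and whose boundary is a Cartier divisor with ideal $I$ satisfying $\{I,\FO\}\subset I$. We call it \emph{strict} if $\{I,\FO\}\subset I\sqrt I$. Strict completions exist for conical symplectic resolutions, for closed coadjoint orbits of any linear algebraic group, for open de Rham spaces, and more generally whenever $X$ degenerates to a cone whose bracket has negative degree.

The main proofs rest on one observation. If a point does not flow to a fixed point of $X$ under a cocharacter, then it flows to a fixed point on the boundary, where a local equation $u$ of the boundary has non-zero weight. The Hamiltonian vector field of $\log u$ is regular on $\ol X$ near this point, and it moves $\mu$ at constant speed. We show that it trivializes $\mu$ on the attracting cell, so that the cell does not contribute to the Fourier transform.

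The closest earlier argument is Nakajima's \cite[Appendix]{CV04}, which compares the fibres of a smooth family with a contracting $\BG_m$-action through the Bia{\l}ynicki-Birula decomposition. Related results on homogeneous functions on smooth varieties are in \cite{BBS13,NP19}. For a cocharacter acting on a smooth conical variety our motivic formula is close to what these arguments give. The treatment of the boundary frees it from homogeneity and smoothness, and applies to non-semisimple elements.

Section \ref{gen} contains the definitions and the cell decomposition. We now describe the results of the other four sections.

\subsubsection*{Motivic Localization}

Let $k$ be a field of characteristic $0$ and let $G$ be a linear algebraic group acting on a smooth symplectic variety $X$ with moment map $\mu$. We write $\mu_\xi=\langle\mu,\xi\rangle$ and call $\xi\in\g$ \emph{split} if its semisimple part $\xi_s$ lies in the Lie algebra of a split torus.

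\begin{thm}\label{A}
If $X$ has a strict completion and $\xi$ is split, then in $\kexp$
\[ [X,\mu_\xi]=\sum_Z \BL^{\frac12\codim Z}\,[Z,\mu_\xi], \]
where $Z$ runs over the connected components of the zero locus of $\xi_s$.
\end{thm}

No element of the Grothendieck ring is inverted, and there is a version for arbitrary singular Poisson varieties. As a first application we compute the Fourier transform of a pole of a meromorphic $G$-connection at split semisimple elements. This includes the case of simple poles, whose motivic version was left open in \cite[Section 3.6]{Wy17}.

\subsubsection*{Motivic Classes of Symplectic Reductions}

Now let $k$ be algebraically closed and $G$ connected reductive, with maximal torus $T$ and Borel subgroup $B=TN$. Let $\FZ$ be the set of connected components of the fixed loci of all subtori of $T$, ordered by inclusion, and let $\nu$ be its M\"obius function.

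\begin{thm}\label{B}
Assume that $X$ is connected and has a strict completion, and that $T$ acts with finite kernel. For $\lambda\in\ft^*$ outside finitely many affine hyperplanes we have in $\kvar[\BL^{-1}]$
\[ [\mu^{-1}(\lambda)]=\BL^{-\dim B}\sum_{Z\in\FZ}\nu(Z,X)\,\BL^{\frac12\codim Z}\,[Z\cap\mu^{-1}(\fn^\perp)]. \]
\end{thm}

For a torus acting on a conical symplectic resolution one can go further. By Theorem \ref{linear} the class of \emph{every} fibre of $\mu$ is a sum of hypertoric terms, determined by the fixed components and their tangent weights. This is an analogue of the formula of Guillemin, Lerman and Sternberg \cite{GLS88}. We also compare singular reductions at different levels.

\subsubsection*{Localization over Local Fields}

Over a local field $F$ with ring of integers $\FO$ any completion suffices. Let $\psi$ be an additive character which is trivial on $\FO$ and on no larger fractional ideal. The simplest case of Theorem \ref{padic} is the following.

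\begin{thm}\label{C}
Let a split torus $T$ act with finitely many fixed points on a smooth symplectic variety $X$ of dimension $2d$ over a number field, with a moment map and a completion. There is a finite set $\Phi$ of non-trivial characters of $T$ such that at almost all finite places, and for all $\xi\in\ft(F)$ with $\alpha(\xi)\notin\FO$ for $\alpha\in\Phi$,
\[ \int_{X(\FO)}\psi(\mu_\xi(x))\,dx=\sum_{p\in X^T(\FO)}\frac{\psi(\mu_\xi(p))}{\prod_{i=1}^d|\alpha_i^p(\xi)|}. \]
Here $dx$ is the Liouville measure and $\pm\alpha^p_1,\dots,\pm\alpha^p_d$ are the weights of $T_pX$.
\end{thm}

The general theorem allows arbitrary $\xi$, arbitrary fixed loci and local fields of large positive characteristic. The part of the proof concerning large $\xi$ is the usual $p$-adic stationary phase method, see e.g.\ \cite{DF97}. The global content lies in the last step, an exponential sum over the residue field.

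\subsubsection*{Local Triviality of Moment Maps}

In the compact case the reductions at nearby regular values are diffeomorphic, because $\mu$ is proper. Theorem \ref{fibration} proves the corresponding fibration statement for non-proper moment maps on affine varieties, with values in $\g^*$ or in $G$. It applies in particular to character varieties for every semisimple group.

\section{Generalities}\label{gen}

Throughout, $k$ is a field of characteristic $0$ and a variety is a reduced separated scheme of finite type over $k$.

\subsection{Grothendieck rings and Fourier transform}

We follow \cite{CLL16}. The ring $\kexp_S$ is generated by pairs $[Y,f]$ of an $S$-variety and a regular function, subject to the cut and paste relations and to $[Y\times\BA^1,\mathrm{pr}_{\BA^1}]=0$. It contains the Grothendieck ring $\kvar_S$. We put $\BL=[\BA^1]$ and $e(c)=[\spec k,c]$.

Let $E$ be a vector space and $\mu:Y\to E^*$ a morphism, with class $[Y]_{E^*}\in\kvar_{E^*}$. The Fourier transform of this class is an element of $\kexp_E$ whose value at $\xi\in E(K)$ is $[Y_K,\mu_\xi]$. We use the following facts, see \cite[Lemmas 1.1.3 and 1.1.8]{CLL16} and \cite[Lemma 1.2 and Proposition 1.4]{Wy17}.
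\begin{itemize}
\item[(F1)] An element of $\kexp_S$ is zero if its pull-back to every scheme-theoretic point of $S$ is zero.
\item[(F2)] For every function $f$ on $Y$ we have $[Y\times E,f+\langle\mu,\cdot\rangle]=\BL^{\dim E}[\mu^{-1}(0),f]$.
\item[(F3)] After inverting $\BL$, an element of $\kvar_{E^*}$ is determined by the values of its Fourier transform at all points.
\end{itemize}
We also need the Bia{\l}ynicki-Birula theorem \cite{BB73,He81}. If $\BG_m$ acts on a smooth quasi-projective variety, the points with limit in a fixed component $Z$ form a Zariski locally trivial bundle of affine spaces over $Z$. Its rank is the number of positive normal weights.

\subsection{Completions}

Let $G$ act on a Poisson variety $X$, preserving the bracket. For $\xi\in\g$ we write $\xi\cdot f$ for the derivative of $f(\exp(t\xi)x)$ at $t=0$. A \emph{moment map} is an equivariant morphism $\mu:X\to\g^*$ with $\{f,\mu_\xi\}=\xi\cdot f$ for all local functions $f$. A function has \emph{weight} $\alpha$ for a torus if $f(tx)=\alpha(t)f(x)$.

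\begin{defn}\label{compl}
A \emph{completion} of $X$ consists of a representation $V$ of $G$, a closed $G$-stable subvariety $\ol X\subset\BP(V)$ and a $G$-stable effective Cartier divisor $D\subset\ol X$ with $X=\ol X\setminus D$. We require that the bracket extends to $\ol X$ and that the ideal $I$ of $D$ satisfies $\{I,\FO_{\ol X}\}\subset I$. The completion is \emph{strict} if $\{I,\FO_{\ol X}\}\subset I\sqrt I$.
\end{defn}

If $u$ is a local equation of $D$, then $\delta_u=u^{-1}\{u,\cdot\}$ is a regular vector field on the domain of $u$, and
\begin{equation}\label{delta}
\delta_u(u)=0,\qquad \delta_u(\mu_\xi)=\frac{\xi\cdot u}{u}.
\end{equation}
Strictness means that all $\delta_u$ take values in $\sqrt I$.

Most examples come from the following compactification, which is of the kind used by Simpson \cite{Si97}.

\begin{prop}\label{cone}
Let $V',W$ be representations of $G\times\BG_m$, where $\BG_m$ has positive weights on $W$, and let $h$ be a $G$-invariant linear form of weight $1$ on $W$. Let $\mathcal X\subset\BP(V')\times W$ be a closed stable subvariety. Suppose that $\mathcal X$ has a $G$-invariant Poisson bracket of weight $-w\le0$ for which $h$ is central. Then $X=\mathcal X\cap\{h=1\}$ has a completion, which is strict if $w>0$.
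\end{prop}

\begin{proof}
We may discard the components of $\mathcal X$ on which $h$ vanishes. Let $\ol X$ be the quotient of $\mathcal X\setminus(\BP(V')\times0)$ by $\BG_m$. It is the GIT quotient for $\FO(1)$ twisted by a large character, so it is projective with a $G$-linearized ample line bundle. Its open subset $\{h\ne0\}$ is $X$. For invariant local functions $f,g$ the function $h^w\{f,g\}$ is invariant, and this extends the bracket of $X$.

Let $a$ be a common multiple of the weights of $W$. The functions $u=h^a/s$, where $s$ runs over the forms of weight $a$ on $W$, define a $G$-stable Cartier divisor supported on $\{h=0\}$. We have $\delta_u=-h^ws^{-1}\{s,\cdot\}$, which is regular. If $w>0$, then $\delta_u$ and the extended bracket both vanish on $\{h=0\}$, which gives strictness.
\end{proof}

\begin{expl}\label{filtered}
We call an affine $X$ \emph{filtered of weight $w\ge0$} if $k[X]$ has an exhaustive $G$-stable algebra filtration $k=\SF_0\subset\SF_1\subset\cdots$ such that $\bigoplus_a\SF_ah^a$ is finitely generated and $\{\SF_a,\SF_b\}\subset\SF_{a+b-w}$. Proposition \ref{cone} applies to the spectrum of this Rees algebra, with the bracket $\{fh^a,gh^b\}=\{f,g\}h^{a+b-w}$.

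Symplectic vector spaces, conical symplectic singularities and closed Poisson subvarieties of duals of Lie algebras are filtered of positive weight. The property passes to products and, by finite generation of invariants, to affine symplectic reductions by reductive groups. In particular it holds for open de Rham spaces.
\end{expl}

\begin{expl}\label{conical}
We call a smooth symplectic $X$ \emph{conical} if it is a closed $G\times\BG_m$-stable subvariety of some $\BP(V')\times W$ as above and its symplectic form has positive weight. Taking $\mathcal X=X\times\BA^1$ gives a strict completion. This covers all conical symplectic resolutions, for instance smooth hypertoric and Nakajima quiver varieties.
\end{expl}

\subsection{Cells at infinity}\label{cells}

Fix a completion and a split torus $T\subset G$. Choose a cocharacter $\sigma$ of $T$ separating the weights of $V$, so that $\sigma$ and $T$ have the same fixed points, and put $p(x)=\lim_{t\to0}\sigma(t)x\in\ol X^T$. For each connected component $\Gamma$ of $\ol X^T$ the set $\Gamma^+=p^{-1}(\Gamma)$ is locally closed and $p:\Gamma^+\to\Gamma$ is a morphism.

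Every point $z\in\Gamma$ lies in a \emph{chart}. By this we mean a $T$-stable affine open $U=\spec A\subset\ol X$ with $U^T\subset\Gamma$, together with a semi-invariant equation $u\in A$ of $D$. To find one, take any stable affine neighbourhood and a semi-invariant section of $I$ generating $I$ at $z$, and localize at a suitable invariant function. The weight of $u$ depends only on $\Gamma$, and we denote it by $\alpha_\Gamma$.

Grade $A$ by $\sigma$. Then
\[ p^{-1}(U^T)=\spec A^+,\qquad A^+=A/\sqrt{A_{<0}A}, \]
where $A^+$ is non-negatively graded and $A_0^+=k[U^T]$. The derivation $\delta_u$ is $T$-invariant, so it preserves $A_{<0}A$. In characteristic $0$ it then preserves the radical, and hence acts on $A^+$, preserving degrees.

For $x\in\Gamma^+\cap X$ we have $u(\sigma(t)x)=t^{\langle\alpha_\Gamma,\sigma\rangle}u(x)$ with $u(x)\ne0$. Thus $\langle\alpha_\Gamma,\sigma\rangle\ge0$, with equality if and only if $p(x)\in X$. Writing $X^+$ for the set of points whose limit lies in $X$, we obtain
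\begin{equation}\label{decomp}
X=X^+\sqcup\bigsqcup_{\langle\alpha_\Gamma,\sigma\rangle>0}Y_\Gamma,\qquad Y_\Gamma=\Gamma^+\cap X.
\end{equation}
We call the $Y_\Gamma$ occurring here the \emph{cells at infinity}.

\section{Motivic Localization}\label{mot}

In this section we prove Theorem \ref{A} by showing that $\mu_\xi$ is, piecewise, a coordinate on each cell at infinity. We then apply the theorem to coadjoint orbits.

\subsection{The localization formula}

Let $X$ be a Poisson variety with a moment map and a strict completion, and let $\xi=\xi_s+\xi_n\in\g$ be split. Let $T$ be the smallest torus with $\xi_s\in\ft$. It is split and commutes with $\xi_n$. By minimality, $\alpha(\xi_s)\ne0$ for every non-trivial character $\alpha$, and $X^T$ is the zero locus of $\xi_s$. We use the notation of Section \ref{cells} for this torus.

\begin{prop}\label{key}
Every cell at infinity is a finite disjoint union of locally closed $T$-stable subvarieties, each equivariantly isomorphic to a product $Y'\times\BA^1$ on which $\mu_\xi$ is the second projection.
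\end{prop}

\begin{proof}
Let $z$ be a point of $\Gamma$, not necessarily closed, with residue field $K$. It suffices to find such an isomorphism for the fibre of $Y_\Gamma\to\Gamma$ over $z$. Indeed it then extends over a dense open subset of the closure of $z$, and we conclude by noetherian induction.

For a chart $(U,u)$ at $z$ consider the invariant regular function
\[ c(u)=\delta_u(\mu_\xi)=\alpha_\Gamma(\xi_s)+\frac{\xi_n\cdot u}{u}. \]
We claim that the chart can be chosen with $c(u)(z)\ne0$. Suppose first that $\xi_n$ vanishes at $z$. Then the additive group generated by $\xi_n$ fixes $z$ and acts trivially on the fibre of the line bundle $I$ at $z$. Hence $c(u)(z)=\alpha_\Gamma(\xi_s)\ne0$.

Otherwise there is a semi-invariant $g\in A$ with $(\xi_n\cdot g)(z)\ne0$. As $T$ fixes $z$ and commutes with $\xi_n$, the function $g$ is invariant, and after adding a constant we have $g(z)\ne0$. Now $c(gu)-c(u)=(\xi_n\cdot g)/g$ does not vanish at $z$, so one of $u$ and $gu$ will do.

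Fix such a chart and put $\delta=\delta_u$. By strictness, for $a\in A_0^+$ some power of $\delta(a)$ lies in $uA^+$. Since $\delta(a)$ has degree $0$, $u$ has positive degree and $A^+$ is reduced, we get $\delta(a)=0$. Therefore $\delta$ induces a $K$-linear derivation of the graded ring $A_z=A^+\otimes_{A_0^+}K$.

The graded pieces of $A_z$ are finite-dimensional and preserved by $\delta$, so $\delta$ is locally finite. The nilpotent part $\delta'$ of its Jordan decomposition is a locally nilpotent derivation \cite[Section 1.3]{Es00}. It is $T$-invariant and kills $u$, so it extends to a locally nilpotent derivation of $A_z[1/u]$.

In this ring $\delta(\mu_\xi)$ is the constant $c=c(u)(z)\in K^\times$. So $\mu_\xi$ lies in the generalized kernel of $\delta$, where $\delta'=\delta$, and $\delta'(\mu_\xi)=c$. A $\BQ$-algebra with a locally nilpotent derivation sending an element $f$ to $1$ is the polynomial ring in $f$ over the kernel (\emph{loc.\ cit.}). Hence $A_z[1/u]=(\ker\delta')[\mu_\xi]$. Its spectrum is the fibre of $Y_\Gamma$ over $z$.
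\end{proof}

\begin{thm}\label{main}
For every Poisson variety $X$ with a moment map and a strict completion, and every split $\xi\in\g$, we have in $\kexp$
\[ [X,\mu_\xi]=[X^+,\mu_\xi]. \]
If $X$ is smooth and symplectic, the right hand side equals $\sum_Z\BL^{\frac12\codim Z}[Z,\mu_\xi]$, summed over the components $Z$ of $X^T$.
\end{thm}

\begin{proof}
The first formula follows from \eqref{decomp}, Proposition \ref{key} and the relation $[Y'\times\BA^1,\mathrm{pr}_{\BA^1}]=0$. If $X$ is smooth, $X^+$ is a union of bundles of affine spaces over the components $Z$. The symplectic form pairs opposite weights, so the rank is $\frac12\codim Z$. The function $\mu_\xi$ is $T$-invariant and therefore constant on the fibres.
\end{proof}

\begin{rem}\label{sharp}
Neither the completion nor splitness can be dropped. For $X=\BA^2\setminus\{xy=1\}$ and $\mu=xy$ one finds $[X,\mu]=\BL-(\BL-1)e(1)$, while the fixed point contributes $\BL$. For the rotation of $\BA^2$ over $\BQ$ we have $\mu=(x^2+y^2)/2$, whose exponential sum over $\BF_p$ is $-p$ when $p\equiv3\pmod 4$.
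\end{rem}

\subsection{Fourier transform of a pole}

Let $G$ be split reductive with maximal torus $T$ and Weyl group $\mathsf W$, and identify $\g$ with $\g^*$. For $m\geq 1$ write $G[m]=G(k[z]/z^m)$. Let $C=C_mz^{-m}+\dots+C_1z^{-1}$ with $C_i\in\ft$ and $C_m$ regular, and let $\FO_C$ be its coadjoint orbit under $G[m]$. The residue is a moment map $\mu$ for the action of $G$.

\begin{cor}\label{pole}
Let $\xi\in\ft$ have centralizer $M$, with Weyl group $\mathsf W_M$. For every $m\ge1$ we have
\[ [\FO_C,\mu_\xi]=\BL^{\frac m2\dim G/M+(m-1)\dim M/T}\,[M/T]\sum_{w\in\mathsf W_M\backslash\mathsf W}e(\langle wC_1,\xi\rangle). \]
\end{cor}

\begin{proof}
The orbit is a fibre of the Chevalley map on jets, so it is closed and Example \ref{filtered} applies. The zero locus of $\xi$ consists of the points all of whose coefficients commute with $\xi$. This is the disjoint union of the $M[m]$-orbits of the elements $wC$. Each of them is isomorphic to $M[m]/T[m]$, has codimension $m\dim G/M$, and carries the constant value $\mu_\xi=\langle wC_1,\xi\rangle$. Now apply Theorem \ref{main}.
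\end{proof}

For $G=\mathrm{GL}_n$ and $m\ge2$ this corresponds to the computation in \cite[Section 3.4]{Wy17}. For $m=1$ it is the motivic form of a formula known over finite fields from \cite{Sp76,Ka77}.

\section{Motivic Classes of Symplectic Reductions}\label{red}

We now invert the Fourier transform. This gives first a description of the push-forward measure in terms of walls, and then, in the conical case, one in terms of fixed points only. The last subsection uses Proposition \ref{key} directly.

\subsection{Walls}

Let $k$ be algebraically closed and $G$ connected reductive, with $T$, $B=TN$, $\FZ$ and $\nu$ as in the introduction. Let $X$ be connected, smooth and symplectic, with a moment map and a strict completion. For $Z\in\FZ$ put $Z_N=Z\cap\mu^{-1}(\fn^\perp)$. We view $X_N$ as a variety over $\ft^*$ by restricting $\mu$ to $\ft$.

Let $H_Z\subset T$ be the largest subtorus acting trivially on $Z$. The restriction of $\mu$ to $\fh_Z$ is constant on $Z$. The \emph{wall} $A_Z\subset\ft^*$ is the affine subspace of linear forms with this restriction. Define
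\[ m_Z=\BL^{-\dim A_Z}\sum_{Z'\subset Z}\nu(Z',Z)\,\BL^{\frac12\codim Z'}[Z'_N], \]
where codimensions are taken in $X$.

\begin{thm}\label{walls}
In $\kvar_{\ft^*}[\BL^{-1}]$ we have $[X_N]_{\ft^*}=\sum_{Z\in\FZ}m_Z\,[A_Z]_{\ft^*}$.
\end{thm}

\begin{proof}
By (F3) it is enough to compare the Fourier transforms at a point $s\in\ft(K)$. Let $N_s$ be the centralizer of $s$ in $N$ and $\fn_s$ its Lie algebra. By the Jordan decomposition in $\ft\oplus\fn$, the map
\[ N\times\fn_s\to s+\fn,\qquad (g,n)\mapsto\Ad_g(s+n), \]
is an $N_s$-torsor, and thus Zariski locally trivial. Since $\mu$ is equivariant we get
\[ \BL^{\dim\fn_s}[X\times\fn,\mu_{s+n}]=\BL^{\dim\fn}[X\times\fn_s,\mu_{s+n}], \]
where $n$ denotes the coordinate on the second factor. By (F2) the left hand side is $\BL^{\dim\fn+\dim\fn_s}[X_N,\mu_s]$.

On the right, each $s+n$ is split with semisimple part $s$. By Theorem \ref{main} and (F1) we may replace $X$ by $\sum_Z\BL^{\frac12\codim Z}Z$, where $Z$ runs over the components of the zero locus $X^s$. On such a $Z$ the moment map is fixed by $s$, so it vanishes on $\fn$ as soon as it vanishes on $\fn_s$. Using (F2) again and inverting $\BL$ we find
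\begin{equation}\label{FTN}
[X_N,\mu_s]=\sum_{Z\subset X^s}\BL^{\frac12\codim Z}[Z_N]\,e(\mu_s(Z)).
\end{equation}

The Fourier transform of $[A_{Z'}]_{\ft^*}$ at $s$ is $\BL^{\dim A_{Z'}}e(\mu_s(Z'))$ if $s\in\fh_{Z'}$, and zero otherwise. The condition $s\in\fh_{Z'}$ says that $Z'$ lies in a component $Z$ of $X^s$, and then $\mu_s(Z')=\mu_s(Z)$. By M\"obius inversion $\sum_{Z'\subset Z}m_{Z'}\BL^{\dim A_{Z'}}=\BL^{\frac12\codim Z}[Z_N]$. So the Fourier transform of $\sum m_{Z'}[A_{Z'}]_{\ft^*}$ is also given by \eqref{FTN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Here $A_X=\ft^*$ and all other walls are proper. Let $\lambda$ lie on no proper wall and on no root hyperplane. By Theorem \ref{walls} the fibre of $X_N$ over $\lambda$ has class $m_X$. This fibre is $\mu^{-1}(\lambda+(\ft\oplus\fn)^\perp)$. It is isomorphic to $N\times\mu^{-1}(\lambda)$, because $N$ acts simply transitively on $\lambda+(\ft\oplus\fn)^\perp$.
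\end{proof}

\begin{expl}
Let $G=T$ act linearly on $X=T^*\BA^d$. Then $\FZ$ is the lattice of flats of the arrangement of weights, and Theorem \ref{B} gives the formula behind \cite[Theorem 2.7]{Wy17}. For $G=\mathrm{SL}_2$ and $X=T^*\BA^2$ we have $\FZ=\{0,X\}$ and $[X_N]=(2\BL-1)\BL^2$. Hence $[\mu^{-1}(\lambda)]=2(\BL-1)$, in agreement with the fact that this fibre consists of two $T$-orbits.
\end{expl}

\subsection{Linear models}\label{models}

Let $k$ again be arbitrary of characteristic $0$. Let $G=T$ be a split torus and $X\subset\BP(V')\times W$ conical of dimension $2d$. We normalize $\mu$ to have the same $\BG_m$-weight as the symplectic form. Choose a cocharacter $\rho$ of $T\times\BG_m$ which separates the weights of $V'$ and has positive weights on $W$ and on the symplectic form. Then every point of $X$ has a limit under $\rho$.

Let $C$ be a component of the projective variety $X^{T\times\BG_m}$. Along $C$ the tangent weights of $X$ come in $d$ pairs. The $i$-th pair has $T$-weights $\pm\alpha_i$, and its two $\rho$-weights have positive sum. Put $\epsilon_i=0$ if both $\rho$-weights are positive and $\epsilon_i=1$ otherwise, and let $S_C=\{i\mid\epsilon_i=0\}$. We consider $T^*\BA^{S_C}$ as a variety over $\ft^*$ through the hypertoric moment map $\sum_{i\in S_C}x_iy_i\alpha_i$.

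\begin{thm}\label{linear}
In $\kvar_{\ft^*}[\BL^{-1}]$ we have
\[ [X]_{\ft^*}=\sum_C[C]\,\BL^{d-|S_C|}\,[T^*\BA^{S_C}]_{\ft^*}. \]
\end{thm}

\begin{proof}
Let $H\subset T$ be a subtorus and $Z$ a component of $X^H$. The Bia{\l}ynicki-Birula decomposition of $Z$ for $\rho$ gives
\begin{equation}\label{BBZ}
[Z]=\sum_{C\subset Z}[C]\,\BL^{\frac12\dim Z+\#\{i\in S_C\,\mid\,\alpha_i|_H=1\}}.
\end{equation}
For $\xi\in\fh$ the function $\mu_\xi$ is locally constant on $Z$ and has positive weight, so it vanishes on $Z$. Therefore Theorem \ref{main} yields, for every point $\xi$ of $\ft$,
\[ [X,\mu_\xi]=\sum_C[C]\,\BL^{d+\#\{i\in S_C\,\mid\,\alpha_i(\xi)=0\}}. \]
By (F2) the right hand side of the theorem has the same Fourier transform, and we conclude by (F3).
\end{proof}

\begin{expl}
For $X=T^*(G/B)$ and a maximal torus $T$, the sets $S_C$ are the inversion sets of the elements of the Weyl group. For $G=\mathrm{PGL}_3$ and generic $\lambda$, the longest element contributes $\BL^2+2\BL$ to the class of $\mu^{-1}(\lambda)/T$. The two elements of length two contribute $\BL$ each, and the others contribute nothing. The total is $\BL^2+4\BL$.
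\end{expl}

\subsection{Singular reductions}

Let $G$ be connected reductive and let $X$ be affine, filtered of positive weight, with a moment map. Let $\theta$ be a non-trivial character, which we also regard as an element of $\g^*$. For $\lambda\in(\g^*)^G$ let $\FM_{\theta,\lambda}$ be the reduced scheme underlying $\proj\bigoplus_{j\ge0}k[\mu^{-1}(\lambda)]^{G,\theta^j}$.

\begin{thm}\label{rotation}
The varieties $\FM_{\theta,\lambda+t\theta}$ for $t\in k$ are piecewise isomorphic to each other. If $X$ is a symplectic vector space with its quadratic moment map, then $\FM_{\theta,0}$ is piecewise isomorphic to the affine quotient $\mu^{-1}(\theta)\sslash G$.
\end{thm}

\begin{proof}
Put $G'=\ker\theta$ and let $Y$ be the reduced affine quotient of $\mu^{-1}(\lambda+k\theta)$ by $G'$. The functions $\mu_\eta$ with $\eta\in\g'$ commute with all $G'$-invariants, so the bracket descends to $Y$. The images of the spaces $\SF_a^{G'}$ make $Y$ filtered of positive weight. The group $G/G'=\BG_m$ acts on $Y$, with moment map $\tau$ given by $\mu=\lambda+\tau\theta$.

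For $\sigma(t)=t^{-1}$, the set $Y\setminus Y^+$ is the locus where some function of positive weight is non-zero. Its geometric quotient by $\BG_m$ is the family of the varieties $\FM_{\theta,\lambda+t\theta}$ over the $\tau$-line. By Proposition \ref{key}, $Y\setminus Y^+$ is a finite disjoint union of equivariant products $Y'\times\BA^1$. Passing to the quotient proves the first statement.

For the second, suppose that $x\in\mu^{-1}(\theta)$ has a limit $x_0$ under a cocharacter $\gamma$. Then $\langle\theta,\gamma\rangle=\mu_\gamma(x_0)=0$, because $\gamma$ fixes $x_0$. By the numerical criterion \cite{Ki94} all points of $\mu^{-1}(\theta)$ are semistable, so $\FM_{\theta,\theta}$ is the affine quotient.
\end{proof}

In particular the two quotients have the same class in $\kvar$. This removes from \cite[Proposition 2.2]{Wy17} both the freeness of the action and the localization of the Grothendieck ring, in the case where the level is the stability character.

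\section{Localization over Local Fields}\label{loc}

In this section $k\subset\BC$ is finitely generated, $G=T$ is a split torus, and $X$ is smooth and symplectic with a moment map and a completion, which need not be strict. We replace Proposition \ref{key} by a topological statement, transport it to finite fields, and combine it with stationary phase.

\subsection{Points on the cells at infinity}

We will integrate vector fields $v=\sum\varphi_iv_i$, where the $v_i$ are algebraic vector fields on a possibly singular complex variety and the $\varphi_i$ extend locally to smooth functions on an ambient affine space. Lift the $v_i$ to that space. Along an integral curve the equations of the variety satisfy a linear differential equation, so a curve starting on the variety stays on it. The curves are characterized by $\frac{d}{dt}f=v(f)$ for regular $f$, so the local flows glue. They preserve every subvariety to which all $v_i$ are tangent.

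\begin{prop}\label{flow}
Let $Y_\Gamma$ be a cell at infinity and $Z$ a component of $X^H$ for a subtorus $H$. Then $\mu:(Y_\Gamma\cap Z)(\BC)\to\ft^*_\BC$ is topologically trivial over every line $\lambda+\BC\alpha_\Gamma$.
\end{prop}

\begin{proof}
Cover $\Gamma$ by finitely many charts $(U_i,u_i)$ and choose a subordinate smooth partition of unity $\varphi_i$ on $\Gamma(\BC)$. For $c\in\BC$ consider the $T$-invariant vector field $v=c\sum(\varphi_i\circ p)\,\delta_{u_i}$ on $\Gamma^+(\BC)$.

Locally over $\Gamma$, embed $\Gamma^+$ by generators $z$ of $A^+_0$ and module generators $y$ of $A_1^+,\dots,A_a^+$, for $a$ large. Since the $\delta_{u_i}$ preserve degrees, the flow is given by equations
\[ \dot z=P(z),\qquad \dot y=M(z)y. \]
The first defines a flow on the compact space $\Gamma(\BC)$ and the second is linear. Hence the flow of $v$ exists for all time.

The $\delta_{u_i}$ preserve $I$, so the flow preserves $Y_\Gamma$. It is $T$-equivariant and continuous, so it preserves $Y_\Gamma\cap Z$. By \eqref{delta} it moves $\mu$ with constant velocity $c\alpha_\Gamma$. Composing the flows for $c=1$ and $c=\sqrt{-1}$ gives the trivialization.
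\end{proof}

\begin{lemma}\label{spread}
Let $R\subset\BC$ be a finitely generated ring and $f:Y\to S\times\BA^1$ a morphism of separated $R$-schemes of finite type. Assume that $Y_s(\BC)\to\BC$ is topologically trivial for every $s\in S(\BC)$. After inverting a non-zero element of $R$, for every homomorphism $R\to\BF_q$ and every $s\in S(\BF_q)$ the number of $\BF_q$-points of $f^{-1}(s,t)$ is independent of $t\in\BF_q$.
\end{lemma}

\begin{proof}
Invert a prime $\ell$ and consider the constructible sheaves $R^if_!\BF_\ell$. Let $\eta$ be a point of the generic fibre of $S$ over $R$. Its residue field embeds into $\BC$ over $R$, so by the comparison theorem these sheaves are geometrically constant on $\BA^1_\eta$. Thus they are pulled back from $\eta$, and the same holds over a dense open subset of the closure of $\eta$. By noetherian induction and after localizing $R$, they are constant on all geometric fibres of $S\times\BA^1\to S$.

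On the affine line over $\ol\BF_q$ we have $H^1(\BA^1,\BZ/\ell)=0$. So the constant finite $\ell$-primary sheaves are closed under kernels, cokernels and extensions, and all $R^if_!\BZ/\ell^a$ are geometrically constant on $\{s\}\times\BA^1$. They are therefore pulled back from $\BF_q$. The lemma follows from the Grothendieck--Lefschetz trace formula.
\end{proof}

\subsection{The $p$-adic formula}

Let $\Phi$ be a finite set of non-trivial characters of $T$ containing the non-trivial differences of weights of $V$ and all non-trivial $\alpha_\Gamma$. For a subtorus $H$, the non-trivial restrictions of elements of $\Phi$ form such a set for $H$, because every geometric component of $\ol X^H$ contains a $T$-fixed point. Let $\mathcal H$ be the finite set of identity components of intersections of kernels of elements of $\Phi$, including $T$.

We spread out all data over a finitely generated ring $R$ with fraction field $k$, over which $X$ is smooth and symplectic. After inverting an element of $R$ we can arrange the following for all $H\in\mathcal H$ and all components $Z$ of $X^H$.
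\begin{itemize}
\item[(a)] The $Z$ are smooth and symplectic over $R$, and the fixed scheme $X^H$ is their disjoint union. The restriction of $\mu$ to $\fh$ maps $X^H$ into a closed subscheme of $\fh^*$ which is finite \'etale over $R$.
\item[(b)] The non-zero minors of the integer matrix formed by $\Phi$ are units.
\item[(c)] The decomposition \eqref{decomp} of $Z$, and the description of $Z^+$ by bundles of affine spaces, hold over $R$.
\item[(d)] For every $R\to\BF_q$ and every cell at infinity, the number of $\BF_q$-points of $Y_\Gamma\cap Z$ over $\lambda\in\ft^*(\BF_q)$ is invariant under translating $\lambda$ by $\BF_q\alpha_\Gamma$.
\end{itemize}
Property (d) comes from Proposition \ref{flow} and Lemma \ref{spread}. We also impose (a)--(d) for each member of $\mathcal H$ in place of $T$.

Let $F$ be a non-archimedean local field with ring of integers $\FO$, maximal ideal $\m=(\pi)$ and residue field $\BF_q$, and let $R\to\FO$ be a homomorphism. Let $\psi$ be trivial on $\FO$ and non-trivial on $\m^{-1}$. The Liouville measure on $Z(\FO)$ gives every residue disc the volume $q^{-\dim Z}$.

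\begin{thm}\label{padic}
Let $\xi\in\ft(F)$, and let $H$ be the identity component of the common kernel of those $\alpha\in\Phi$ with $\alpha(\xi)\in\FO$. Then $\xi\in\xi'+\ft(\FO)$ for some $\xi'\in\fh(F)$, and
\[ \int_{X(\FO)}\psi(\mu_\xi)\,dx=\sum_{Z\subset X^H}\bigl|\det(\xi'\mid N_Z)\bigr|^{-1/2}\int_{Z(\FO)}\psi(\mu_{\xi})\,dz, \]
where $N_Z$ is the normal bundle of the component $Z$.
\end{thm}

\begin{proof}
For $j\ge0$ put $\Phi_j=\{\alpha\in\Phi\mid|\alpha(\xi)|\le q^j\}$, and let $H_j$ be the identity component of its common kernel. Apply (b) and Cramer's rule to a maximal independent subset of $\Phi_j$. This shows that $\Phi_j$ consists exactly of the elements of $\Phi$ which are trivial on $H_j$, and that
\begin{equation}\label{scale}
\xi=\xi_j+\pi^{-j}\eta\qquad\text{for some }\xi_j\in\fh_j(F),\ \eta\in\ft(\FO).
\end{equation}
Taking $j=0$ gives $\xi'$. The integrands do not change if we replace $\xi$ by $\xi'$. So we may replace $T$ by $H$ and assume $\Phi_0=\emptyset$.

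We claim that for $j\ge1$ and every component $Z$ of $X^{H_j}$
\begin{equation}\label{step}
\int_{Z(\FO)}\psi(\mu_\xi)=\sum_{Z'\subset Z^{H_{j-1}}}q^{-\frac j2(\dim Z-\dim Z')}\int_{Z'(\FO)}\psi(\mu_\xi).
\end{equation}
This implies the theorem. Indeed $X^{H_j}=X$ for large $j$ and $H_0=T$. Moreover, at a $T$-fixed point of $Z'$ the number $\dim Z-\dim Z'$ counts the tangent weights $\alpha$ of $X$ with $|\alpha(\xi)|=q^j$.

Fix $j$ and write $\xi$ as in \eqref{scale}. By (a), the value of $\mu_{\xi_j}$ at $x\in Z(\FO)$ depends only on the reduction of $\mu(x)|_{\fh_j}$ modulo $\m$. For $\alpha\in\Phi_j$ the reduction $\bar\eta$ of $\eta$ satisfies $\alpha(\bar\eta)=0$ if and only if $\alpha\in\Phi_{j-1}$.

Suppose first that $j=1$. Then the integrand is a function of $\mu(\bar x)\in\ft^*(\BF_q)$, and the integral is $q^{-\dim Z}$ times a sum over $Z(\BF_q)$. If $Y_\Gamma$ meets $Z$, then a function of weight $\alpha_\Gamma$ is non-zero at an $H_1$-fixed point, so $\alpha_\Gamma$ is trivial on $H_1$. Hence $\alpha_\Gamma\in\Phi_1$, and $\alpha_\Gamma(\bar\eta)\ne0$ because $\Phi_0=\emptyset$. Translating $\mu(\bar x)$ by $t\alpha_\Gamma$ therefore multiplies the integrand by a non-trivial character of $t\in\BF_q$. By (d) the sum over $Y_\Gamma\cap Z$ vanishes. What remains is the sum over $Z^+$, and (c) gives \eqref{step}.

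Now let $j\ge2$. We integrate over one residue disc at a time, and on each disc $\mu_{\xi_j}$ is constant. The variety $Z$ lies in the projectivization of a single $H_j$-weight space of $V$, and the non-zero differences of the $T$-weights in this space belong to $\Phi_j$. It follows that the zeros of the vector field $\bar\eta$ on $Z(\BF_q)$ are exactly the points of $Z^{H_{j-1}}$. It also follows that $\bar\eta$ acts invertibly on the normal space of $Z^{H_{j-1}}$ in $Z$ at these points.

On the disc over any other point, $d\mu_\eta$ is non-zero modulo $\m$. So, up to a constant, $\mu_\eta$ is one of the coordinates identifying the disc with $\m^{\dim Z}$. The integral vanishes, since $\int_\m\psi(\pi^{-j}t)\,dt=0$.

Finally consider a disc meeting $Z'$, and centre it at a point of $Z'(\FO)$. Choose \'etale coordinates $(w,x,y)$ at this point which are semi-invariant for $H_{j-1}$, where $w$ is invariant and $x$ and $y$ have positive and negative weights for a generic cocharacter. There are $c=\frac12(\dim Z-\dim Z')$ coordinates $x_i$ and as many $y_i$, and $Z'$ is given by $x=y=0$. As $\mu_\eta$ is invariant, its expansion in $\FO[[w,x,y]]$ has the form
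\[ \mu_\eta=\mu_\eta(w,0,0)+\sum_{i=1}^cx_ig_i,\qquad g_i\in(y_1,\dots,y_c). \]
Modulo $\m$ the normal Hessian of $\mu_\eta$ is $\pm\omega(\bar\eta\,\cdot,\cdot)$, where $\omega$ is the symplectic form, and this is non-degenerate. So the matrix $\partial g_i/\partial y_l(0)$ is invertible over $\FO$, and $(w,x,y)\mapsto(w,x,g)$ is a measure preserving bijection of $\m^{\dim Z}$. Thus the integral over the disc equals the integral over its intersection with $Z'$, multiplied by
\[ \Bigl(\int_{\m^2}\psi(\pi^{-j}xg)\,dx\,dg\Bigr)^c=q^{-jc}. \]
This proves \eqref{step}.
\end{proof}

Theorem \ref{C} is the case $H=T$ with $X^T$ finite. For conical varieties we obtain a single formula for all $\xi$. We use the notation of Section \ref{models} and enlarge $R$ so that the decompositions behind \eqref{BBZ} spread out.

\begin{cor}\label{padiclinear}
If $X$ is conical, then for every $\xi\in\ft(F)$
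\[ \int_{X(\FO)}\psi(\mu_\xi)\,dx=\sum_C|C(\BF_q)|\prod_{i=1}^d\frac1{\max(q^{\epsilon_i},|\alpha_i(\xi)|)}. \]
Equivalently, $\mu_*(dx)$ is the sum over $C$ of $|C(\BF_q)|$ times the push-forward of the Haar measure on $\prod_i(\FO\times\m^{\epsilon_i})$ under $\sum_ix_iy_i\alpha_i$.
\end{cor}

\begin{proof}
In Theorem \ref{padic} the function $\mu_{\xi'}$ vanishes on $Z$. By \eqref{BBZ} the volume of $Z(\FO)$ is $\sum_{C\subset Z}|C(\BF_q)|\prod q^{-\epsilon_i}$, where the product is over the $\alpha_i$ which are trivial on $H$. These satisfy $|\alpha_i(\xi)|\le1$. The remaining $\alpha_i$ satisfy $|\alpha_i(\xi)|\ge q$ and account for the determinant. For the last statement, note that the integral of $\psi(axy)$ over $\FO\times\m^\epsilon$ is $1/\max(q^\epsilon,|a|)$.
\end{proof}

In particular the Igusa zeta function of $\mu$ is a finite sum of hypertoric integrals of the kind computed in \cite[Section 4.4]{Wy17}.

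\begin{rem}
The theorem is not true for arbitrary data in characteristic $p$. Take $X=\BA^1\times\BG_m$ with $\{s,t\}=s$, where $t$ and $s$ are the coordinates on the two factors. It is filtered of weight $1$, and $\mu=t-t^p$ is a moment map for the scaling of $s$. There are no fixed points, but $\mu$ vanishes on $X(\BF_p)$, so the integral for $\xi=\pi^{-1}$ over $\BF_p((\pi))$ is positive.
\end{rem}

\section{Local Triviality of Moment Maps}\label{top}

In this last section $k=\BC$, the group $G$ is connected reductive with maximal torus $T$, and $X$ is affine. We combine Hamiltonian vector fields with the Kempf--Ness method \cite{KN79} to trivialize $\mu$ near a whole fibre. For quiver varieties such trivializations are obtained from the hyperk\"ahler structure, see \cite{CV04,Ba20}.

The Jacobi identity is not needed, so the bracket may be any invariant skew-symmetric biderivation. Besides moment maps to $\g^*$ we allow group-valued moment maps \cite{AKM02}. Up to a sign convention, these are equivariant morphisms $\mu:X\to G$ satisfying
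\begin{equation}\label{qham}
d\mu(\{f,\cdot\})=\tfrac12(1+\Ad_\mu^{-1})\sum_a(e_a\cdot f)\,e_a
\end{equation}
in the left trivialization. Here $(e_a)$ is an orthonormal basis of $\g$ for an invariant form, which we use to identify $\ft$ with $\ft^*$.

\begin{thm}\label{fibration}
Let $X$ be filtered of weight $0$, with a moment map $\mu$ to $\g^*$ or to $G$. Let $\Omega$ be an open set of regular elements of $\ft^*$ or of $T$ respectively, such that $T$ acts on $\mu^{-1}(\Omega)$ with finite stabilizers. Then $\mu^{-1}(\Omega)\to\Omega$ is $T$-equivariantly locally trivial in the analytic topology.
\end{thm}

\begin{proof}
Choose $a$ such that $\SF_a$ generates $\BC[X]$ and $\SF_{2a}=\SF_a^2$. Let $y_0=1,y_1,\dots,y_r$ be a basis of $\SF_a$ with weights $\alpha_i$. Then $G$ acts linearly on $y=(y_i)$, and each $\{y_i,y_j\}$ is a quadratic form in $y$.

Let $Y$ be the preimage of the set of regular elements of $\ft^*$ or $T$. Along $Y$, the vector $d\mu(\{y_i,\cdot\})$ has $\ft^*$-component $y_i\alpha_i$. Its root components are linear in $y$, with coefficients regular in $\mu$. At a regular element, the action of the root spaces moves $\mu$ isomorphically onto the root directions. Subtracting a combination of the corresponding vector fields from $\{y_i,\cdot\}$, we obtain vector fields $v_i$ on $Y$ of weight $\alpha_i$ with
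\[ d\mu(v_i)=y_i\alpha_i,\qquad v_i(y_j)=O(|y|^2). \]
The bound is uniform over compact subsets of $\Omega$.

The closure of an orbit in $\mu^{-1}(\Omega)$ stays in one fibre of $\mu$, where all stabilizers are finite. So no non-trivial cocharacter has a limit at a point $x\in\mu^{-1}(\Omega)$. This means that $0$ lies in the interior of the convex hull of $\{\alpha_i\mid y_i(x)\ne0\}$. Choose a real weight $\theta$ so close to $0$ that it lies in the interior of all these polytopes, and so general that it lies in no proper affine subspace spanned by some of the $\alpha_i$. Put
\[ \kappa(y)=\sum_i|y_i|^2(\alpha_i-\theta),\qquad Q(y)=\sum_i|y_i|^2(\alpha_i-\theta)\otimes\alpha_i, \]
and $\Lambda=\mu^{-1}(\Omega)\cap\{\kappa=0\}$.

Let $\ft_\BR$ be the real span of the cocharacters. For $x\in\mu^{-1}(\Omega)$ the function $\sum_i|y_i(x)|^2e^{2\langle\alpha_i-\theta,t\rangle}$ of $t\in\ft_\BR$ is proper with positive definite Hessian. Its unique critical point moves $x$ into $\Lambda$. Hence $\mu^{-1}(\Omega)\cong\ft_\BR\times\Lambda$, and it suffices to trivialize $\Lambda\to\Omega$ equivariantly for the maximal compact subgroup of $T$.

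If $y\ne0$ and $\kappa(y)=0$, then $Q(y)=\sum|y_i|^2(\alpha_i-\theta)^{\otimes2}$, and this is positive definite by the choice of $\theta$. As $\{\kappa=0\}$ defines a compact subset of $\BP^r$, we get $Q^{-1}=O(|y|^{-2})$ on $\Lambda$.

Given $\beta\in\ft^*$, define $\zeta(y)\in\ft$ near $\Lambda$ by $\sum_i|y_i|^2\langle\alpha_i-\theta,\zeta\rangle\alpha_i=\beta$, and put
\[ v=\sum_i\bar y_i\,\langle\alpha_i-\theta,\zeta\rangle\,v_i. \]
Then $d\mu(v)=\beta$. On $\Lambda$ we have $v(y_j)=O(|y|)$ and $d\kappa(v)=O(|y|^2)$. The vector field of $\eta\in\ft_\BR$ does not move $\mu$, and moves $\kappa$ by $2\sum|y_i|^2\langle\alpha_i,\eta\rangle(\alpha_i-\theta)$. So there is a unique $\eta(y)$, bounded on $\Lambda$ over compact subsets of $\Omega$, such that $v'=v+\eta(y)$ preserves $\kappa$.

The field $v'$ is invariant under the compact torus, satisfies $d\mu(v')=\beta$, and grows at most linearly on $\Lambda$. Its flow on $\Lambda$ therefore exists as long as $\mu$ stays in a compact subset of $\Omega$. Letting $\beta$ vary in a small ball, the time one flows give the required trivialization.
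\end{proof}

\begin{cor}\label{charvar}
Let $G$ be semisimple and let $K_1,\dots,K_r$ be closures of conjugacy classes. The map
\[ \mu:G^{2g}\times K_1\times\dots\times K_r\to G,\qquad \mu=\prod_i[a_i,b_i]\prod_jc_j, \]
is $T$-equivariantly locally trivial over a dense Zariski open subset $\Omega\subset T$. In particular the character varieties $\mu^{-1}(\lambda)/T$ for $\lambda\in\Omega$ are homeomorphic.
\end{cor}

\begin{proof}
By \cite{AKM02}, $\mu$ satisfies \eqref{qham} for a bivector on $G^{2g+r}$ which is tangent to the conjugacy classes in the last $r$ factors. This bivector is a constant combination of products of left and right invariant vector fields. Such fields preserve the degree in the matrix coefficients of a closed embedding of $G$ into a matrix algebra, so the source of $\mu$ is filtered of weight $0$.

If a non-trivial subtorus fixes a point of $\mu^{-1}(\lambda)$, then all its entries lie in one of finitely many proper Levi subgroups $M\supset T$. The image of $\lambda$ in $M/[M,M]$ is then the product of the images of the $c_j$, which belongs to a finite set. Remove these $\lambda$ and the non-regular elements from $T$, and apply Theorem \ref{fibration}.
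\end{proof}

Statements of this kind are usually derived from non-abelian Hodge theory. For $\mathrm{GL}_n$ an algebraic treatment of the cohomology is given in \cite{Me19}.

We do not know whether Theorem \ref{A} remains true for completions which are not strict. By Theorem \ref{padic}, for torus actions its analogue over finite fields of large characteristic does.

\end{document}
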